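\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amstext,amsmath,amssymb}
\usepackage[unicode=true]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\bl}{\boldsymbol{\lambda}}

\begin{document}
\title{Boolean dimension is polynomial in treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joret et al.\ proved that posets with cover graphs of treewidth \(t\) have Boolean dimension at most \(2^{O(t^2)}\).
We prove the polynomial bound \(O(t^3 \log t)\), and we construct such posets of Boolean dimension \(\Omega(t^2/\log^2 t)\).
Up to logarithmic factors, we also determine the largest Boolean dimension in terms of two other width parameters: it is linear in pathwidth and quadratic in rank-width.
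\end{abstract}
\maketitle

\section{Introduction}

A poset \(P\) has \emph{dimension} at most \(k\) if there are \(k\) linear orders on its ground set such that \(x < y\) in \(P\) exactly when \(x < y\) in all of them.
A small dimension thus means a concise description, in which \(k\) comparisons decide whether \(x<y\).
The \emph{cover graph} of \(P\) has the elements of \(P\) as vertices, and has an edge \(xy\) whenever \(x<y\) and no element lies strictly between \(x\) and \(y\).
A long line of research asks whether a tree-like cover graph guarantees a concise description of the poset.

For dimension, the answer is positive only in the first two cases.
Trotter and Moore~\cite{trotter-moore} obtained the bound \(3\) for forests.
For cover graphs of treewidth \(2\), Joret et al.~\cite{joret-et-al} obtained the bound \(1276\), and Seweryn~\cite{seweryn} reduced it to \(12\).
At treewidth \(3\) there is no bound, by a construction of Kelly~\cite{kelly}.
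The relaxation known as local dimension is unbounded there as well~\cite{barrera-cruz}.
The results on dimension that remain true involve the largest standard example in the poset, both for bounded treewidth~\cite{cliquewidth} and for planar cover graphs~\cite{planarity}.

An unconditional bound is restored when the conjunction of the \(k\) comparisons may be replaced with any Boolean function.
The \emph{Boolean dimension} of \(P\) is the least \(k\) for which there are linear orders \(L_1,\dots,L_k\) on the ground set such that, for distinct \(x\) and \(y\), the outcomes of comparing \(x\) with \(y\) in \(L_1,\dots,L_k\) determine whether \(x<y\) in \(P\).
This parameter goes back to Gambosi, Ne\v{s}et\v{r}il and Talamo~\cite{gambosi} and to Ne\v{s}et\v{r}il and Pudl\'ak~\cite{nesetril-pudlak}.
Felsner, M\'esz\'aros and Micek~\cite{felsner-meszaros-micek} proved that cover graphs of treewidth \(t\) force Boolean dimension at most \(2^{2^{O(t)}}\).
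Joret, Micek, Pilipczuk and Walczak~\cite{cliquewidth} improved this to \(2^{O(t^2)}\), and showed that Boolean dimension is also bounded in terms of cliquewidth.
Our main result is that polynomially many linear orders suffice.

\begin{theorem}\label{thm:main}
  For \(t \ge 2\), every finite poset whose cover graph has treewidth at most \(t\) has Boolean dimension \(O(t^3 \log t)\).
\end{theorem}

By the polynomial grid-minor theorem~\cite{chekuri-chuzhoy}, it follows that posets whose cover graphs exclude a planar graph \(H\) as a minor have Boolean dimension polynomial in \(|V(H)|\).

A graph of treewidth \(t\) has at most \(t\) edges per vertex, and a counting argument gives only the lower bound \(\Omega(t/\log t)\).
One might therefore expect the truth to be linear in \(t\).
It is not.

\begin{theorem}\label{thm:lower}
  For \(t \ge 2\), there is a finite poset whose cover graph has treewidth at most \(t\) and whose Boolean dimension is \(\Omega(t^2/\log^2 t)\).
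\end{theorem}

For rank-width, which we define in Section~\ref{sec:other}, and for pathwidth, our bounds match up to logarithmic factors.

\begin{theorem}\label{thm:rank-width}
  For \(r \ge 2\), the largest Boolean dimension of a finite poset of rank-width at most \(r\) is \(O(r^2)\) and \(\Omega(r^2/\log^2 r)\).
  In particular, posets of cliquewidth \(q\) have Boolean dimension \(O(q^2)\).
\end{theorem}

\begin{theorem}\label{thm:pathwidth}
  For \(t \ge 2\), the largest Boolean dimension of a finite poset whose cover graph has pathwidth at most \(t\) is \(O(t\log t)\) and \(\Omega(t/\log t)\).
\end{theorem}

Here is an outline of the two main proofs.
To compare \(x\) with \(y\), it is enough to know a product of Boolean matrices along the path from \(x\) to the node of the tree-decomposition where \(x\) and \(y\) separate, and a similar product for \(y\).
As in~\cite{felsner-meszaros-micek,cliquewidth,meszaros-micek-trotter}, we use reordered traversals of the tree to read information stored near that node.
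As in~\cite{cliquewidth}, we cut the tree recursively into pieces.
The pieces in~\cite{cliquewidth} come from Colcombet's factorization theorem~\cite{colcombet}, and the depth of the recursion is bounded by the size of a semigroup.
We cut instead where the Boolean rank of the product drops, so the depth is \(O(t)\).
After a change of coordinates, the matrices between consecutive cuts have ones on the diagonal.
Each entry of their product then changes at most once along a branch, and we can locate all these changes with \(O(t^2\log t)\) orders.

For the lower bound we build a poset that asks \(m=\Theta(t)\) questions about a branch of a tree, each at a different scale.
A Ramsey-type argument makes the linear orders behave canonically.
Linear algebra then shows that each scale wears out nearly \(m\) orders, while one order can be worn out only logarithmically many times.

We do not determine the exact exponent for treewidth: it lies between \(2\) and \(3\).
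Theorems~\ref{thm:lower} and~\ref{thm:pathwidth} show that it differs from the exponent for pathwidth, so the branching of the decomposition has a real price.

\section{Poset preliminaries}

Posets are finite, except in Section~\ref{sec:lower}.
We write \([n]=\{1,\dots,n\}\), logarithms are binary, and \(\ind{\cdot}\) is \(1\) or \(0\) according to whether the statement in the brackets holds.
The \emph{upset} \(U(x)\) and the \emph{downset} \(D(x)\) of an element \(x\) consist of all \(y\ge x\) and of all \(y\le x\), respectively.

Given linear orders \(L_1,\dots,L_k\) on a set, the \emph{pattern} of a pair \((x,y)\) of distinct elements is the vector \((\ind{x<y \text{ in } L_\ell})_{\ell\in[k]}\).
The orders \emph{determine} a function on pairs if any two pairs with the same pattern have the same value.
A \emph{Boolean realizer} of \(P\) is a sequence of linear orders that determines \(\ind{x<y\text{ in }P}\).
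A Boolean realizer restricts to a Boolean realizer of every subposet.

\begin{observation}\label{obs:partition}
  For every partition of a set, there are two linear orders that determine whether two elements lie in the same part.
\end{observation}

Indeed, list the parts in two opposite orders, using the same order inside each part.

A \emph{tree-decomposition} of a graph \(G\) consists of a tree \(T\) and \emph{bags} \(Y_u\subseteq V(G)\) for \(u\in V(T)\), such that each edge of \(G\) lies in a bag, and the nodes whose bags contain any given vertex induce a non-empty subtree.
Its \emph{width} is the largest size of a bag minus one.
The \emph{treewidth} of \(G\) is the least width of a tree-decomposition, and the \emph{pathwidth} is the least width of one in which \(T\) is a path.
If \(x\le y\) in \(P\), then the cover graph has a path from \(x\) to \(y\) all of whose vertices \(z\) satisfy \(x\le z\le y\).
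The standard separation property of bags gives the following.

\begin{observation}\label{obs:separation}
  Fix a tree-decomposition of the cover graph of \(P\), and let \(v\) be a node on the path between nodes \(u_1\) and \(u_2\).
  If \(x\in Y_{u_1}\), \(y\in Y_{u_2}\) and \(x\le y\) in \(P\), then \(x\le z\le y\) in \(P\) for some \(z\in Y_v\).
\end{observation}

\section{Forests and probes}\label{sec:probes}

In Sections~\ref{sec:probes} and~\ref{sec:proof}, forests are finite and rooted, with roots at the top, and every root has a child.
A node is \emph{internal} if it has a child, and is a \emph{leaf} otherwise.
Every node counts as its own ancestor.
The lowest common ancestor of \(x\) and \(y\) is denoted by \(x\wedge y\).

A \emph{query} is a pair \((u,x)\), where \(x\) is a leaf and \(u\) is a proper ancestor of \(x\).
A \emph{probe} assigns labels from \(\{0,1\}\) to some non-root nodes, including all leaves.
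Its \emph{answer} to \((u,x)\) is the first label met strictly below \(u\) on the path from \(u\) to \(x\).
We also allow labels that are strings of \(b\) bits, and count such a labeling as \(b\) probes.

The \emph{cost} of a function \(F\) on queries is the least number of probes such that any two queries with the same answers have the same value of \(F\).
If \(F\) is a function of \(F_1,\dots,F_n\), then its cost is at most the sum of their costs.
Labeling all non-root nodes, or only the leaves, gives the next observation.

\begin{observation}\label{obs:basic}
  Suppose that \(F\) takes at most \(2^b\) values.
  If \(F(u,x)\) depends only on the child of \(u\) in the direction of \(x\), or only on \(u\), or only on \(x\), then \(F\) has cost at most \(b\).
\end{observation}

The next lemma converts probes to linear orders.
It is a version of the traversal technique from~\cite{felsner-meszaros-micek,cliquewidth,meszaros-micek-trotter}.

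\begin{lemma}\label{lem:orders}
  If a function \(F\) on the queries of a tree \(T\) has cost at most \(N\), then there are \(2N+1\) linear orders on the leaves of \(T\) that determine both \(F(x\wedge y,x)\) and \(F(x\wedge y,y)\) for all distinct leaves \(x\) and \(y\).
\end{lemma}
\begin{proof}
  Draw \(T\) in the plane, and let \(L_0\) list the leaves from left to right.
  Consider one probe.
  The root and the labeled nodes form a tree \(T'\), with the ancestor relation and the left-to-right order inherited from \(T\).
  We rearrange the children of every node of \(T'\) in two ways.
  In the first, we list the children labeled \(0\) from left to right, and then those labeled \(1\) from right to left.
  In the second, we list the children labeled \(1\) from right to left, and then those labeled \(0\) from left to right.
  Let \(L'\) and \(L''\) be the resulting orders of the leaves.

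  Let \(x<y\) in \(L_0\), and let \(c\) and \(c'\) be the first labeled nodes strictly below \(x\wedge y\) on the paths to \(x\) and \(y\).
  They are siblings in \(T'\), and \(c\) is to the left of \(c'\).
  Hence \(x<y\) in \(L'\) if and only if \(c\) has label \(0\), and \(x<y\) in \(L''\) if and only if \(c'\) has label \(0\).
  Thus \(L_0\), \(L'\) and \(L''\) determine the answers to \((x\wedge y,x)\) and \((x\wedge y,y)\).
  Take \(L_0\) and two such orders for each of the \(N\) probes.
\end{proof}

Let \(Z\) be a set of nodes of a forest \(T\) that contains all roots and all leaves.
We associate two forests with \(Z\).
The \emph{quotient} \(T/Z\) has node set \(Z\) and inherits the ancestor relation from \(T\).
For an internal node \(z\in Z\), the \emph{piece} of \(z\) is the subtree formed by \(z\) and those descendants \(v\) of \(z\) for which no node of \(Z\) lies strictly between \(z\) and \(v\).
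The forest \(T|Z\) is the disjoint union of copies of all pieces.

For a query \((u,x)\) of \(T\), let \(z_0\) be the lowest ancestor of \(u\) in \(Z\), and let \(z_1,\dots,z_n=x\) be the subsequent nodes of \(Z\) on the path to \(x\).
We call \(z_0,\dots,z_n\) the \emph{trace} of the query.
Then \((u,z_1)\) is a query of \(T|Z\), in the piece of \(z_0\), and \((z_0,x)\) is a query of \(T/Z\).
The non-root nodes of \(T|Z\) correspond bijectively to those of \(T\).
So a probe in either of the two new forests is also a probe in \(T\), and it gives the same answers to corresponding queries.

\begin{observation}\label{obs:pieces}
  If \(F'\) has cost \(N'\) in \(T|Z\) and \(F''\) has cost \(N''\) in \(T/Z\), then the function \((u,x)\mapsto(F'(u,z_1),F''(z_0,x))\) has cost at most \(N'+N''\) in \(T\).
\end{observation}

A \emph{pointer} is a map that sends every leaf to one of its proper ancestors.
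Given pointers \(\theta_1,\dots,\theta_p\) and a node \(z\), let \(R_z\) be the set of all internal nodes on the paths from \(z\) to the leaves \(x\) with \(z\in\{\theta_1(x),\dots,\theta_p(x)\}\).
The \emph{congestion} of the pointers is the largest number of nodes \(z\) whose sets \(R_z\) have a common node.

\begin{lemma}\label{lem:pointers}
  If pointers \(\theta_1,\dots,\theta_p\) have congestion at most \(w\), then the function that sends \((u,x)\) to \(\{i\in[p] : \theta_i(x)\text{ is an ancestor of }u\}\) has cost at most \(w+p\lceil\log w\rceil\).
\end{lemma}
\begin{proof}
  Each non-empty set \(R_z\) induces a subtree with top \(z\).
  Process these sets by increasing depth of \(z\).
  An earlier set that meets \(R_z\) contains \(z\).
  So we can greedily color the sets with \(w\) colors, making the sets of each color pairwise disjoint.
  By Observation~\ref{obs:basic}, the colors of \(R_{\theta_1(x)},\dots,R_{\theta_p(x)}\) have total cost at most \(p\lceil\log w\rceil\).

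  For each color \(c\) define a probe as follows.
  A non-root node is labeled unless it lies in the same set of color \(c\) as its parent.
  Its label is \(1\) if it is a leaf whose parent lies in a set of color \(c\), and is \(0\) otherwise.
  The answer to \((u,x)\) is \(1\) exactly when \(u\) and the parent of \(x\) lie in the same set of color \(c\).
  The set \(R_{\theta_i(x)}\) contains the parent of \(x\).
  Hence the probe for its color answers \(1\) exactly when \(u\in R_{\theta_i(x)}\), that is, when \(\theta_i(x)\) is an ancestor of \(u\).
\end{proof}

\section{The proof}\label{sec:proof}

In this section matrices have entries in \(\{0,1\}\), are multiplied with the rule \(1+1=1\), and are compared entrywise.
The \emph{Boolean rank} \(\rk M\) is the least \(k\) such that \(M=AB\), where \(A\) has \(k\) columns and \(B\) has \(k\) rows.
The zero matrix has rank \(0\).
The rank of a product is at most the rank of each factor.
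If a \(k\times k\) matrix \(N\) has rank \(k\), then its ones cannot be covered by \(k-1\) rows and columns.
By K\H{o}nig's theorem, some permutation of its rows then gives \(N\ge I\), where \(I\) is the identity matrix.

Fix \(s\ge2\).
An \emph{\(s\)-system} is a forest with an \(s\times s\) matrix \(M_v\) assigned to every non-root node \(v\).
If \(v=v_0,v_1,\dots,v_n=u\) is the path from a node \(v\) up to its ancestor \(u\), we put
\[
  M(v,u)=M_{v_0}M_{v_1}\cdots M_{v_{n-1}},
\]
so that \(M(v,v)=I\).

\begin{lemma}\label{lem:product}
  In every \(s\)-system, the function \((u,x)\mapsto M(x,u)\) has cost \(O(s^3\log s)\).
\end{lemma}

\subsection{Cutting where the rank drops}

Call an \(s\)-system \emph{\(k\)-wide} if \(\rk M(v,\rho)\ge k\) for every internal non-root node \(v\), where \(\rho\) is the root above \(v\).
Every system is \(0\)-wide.
An \((s+1)\)-wide system has no internal non-root nodes, so there \(M(x,u)=M_x\) has cost at most \(s^2\).
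Let \(C_k\) be the supremum of the cost of \((u,x)\mapsto M(x,u)\) over all \(k\)-wide \(s\)-systems.
To prove Lemma~\ref{lem:product}, it suffices to show that
\begin{equation}\label{eq:recursion}
  C_k\le C_{k+1}+2s^2+4+k\bigl(k+2+s\lceil\log(k+2)\rceil\bigr)
  \qquad\text{for }0\le k\le s.
\end{equation}

Let \(T\) be a \(k\)-wide system.
We build a set \(Z\), starting from all roots and leaves and processing the remaining nodes from the top down.
A node \(v\) is added to \(Z\) if \(\rk M(v,z)\le k\), where \(z\) is its lowest proper ancestor in \(Z\).
By construction, \(T|Z\) is \((k+1)\)-wide.
For a query \((u,x)\) with trace \(z_0,\dots,z_n\), we have
\[
  M(x,u)=M(x,z_1)\,M(z_1,u).
\]
The second factor has cost at most \(C_{k+1}\) in \(T|Z\).
By Observation~\ref{obs:pieces}, it remains to bound the cost of \(M(x,z_1)\) in the quotient \(Q=T/Z\).

From now on, all tree terminology refers to \(Q\).
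We write \(z^-\) for the parent of \(z\), and we call a node \emph{inner} if it is neither a root nor a leaf.
For every inner node \(z\) we have \(\rk M(z,z^-)\le k\), so we can write
\[
  M(z,z^-)=A_zB_z,
\]
where \(A_z\) is an \(s\times k\) matrix and \(B_z\) is a \(k\times s\) matrix.
(For \(k=0\) these matrices are empty, and their product is zero.)
When both \(z\) and \(z^-\) are inner, let \(N_z=B_zA_{z^-}\).

\begin{claim}\label{clm:reflexive}
  The factorizations can be chosen so that every \(N_z\) satisfies \(N_z\ge I\).
\end{claim}
\begin{proof}
  The matrix \(A_zN_zB_{z^-}\) is a factor of \(M(z,\rho)\), where \(\rho\) is the root above \(z\).
  Since \(T\) is \(k\)-wide, \(\rk N_z=k\).
  Applying one permutation to the rows of \(B_z\) and to the columns of \(A_z\) preserves \(A_zB_z\) and permutes the rows of \(N_z\).
  Do this for each \(z\), from the top down, so as to obtain \(N_z\ge I\).
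\end{proof}

\subsection{Reading the quotient}

For a leaf \(x\) and an inner ancestor \(z\) of \(x\), define the \(s\times k\) matrix
\[
  E(x,z)=M(x,z)A_z.
\]
We have \(M(x,z^-)=E(x,z)B_z\).
If \(z^-\) is inner too, then
\begin{equation}\label{eq:monotone}
  E(x,z^-)=E(x,z)N_z\ge E(x,z).
\end{equation}
For \(i\in[s]\) and \(a\in[k]\), let \(\zeta_{i,a}(x)\) be the lowest inner ancestor \(z\) of \(x\) with \(E(x,z)_{i,a}=1\), if there is one.
Let \(\theta_{i,a}(x)\) be the parent of \(\zeta_{i,a}(x)\), or the root above \(x\) if \(\zeta_{i,a}(x)\) does not exist.
Each \(\theta_{i,a}\) is a pointer.

\begin{claim}\label{clm:congestion}
  For each \(a\in[k]\), the pointers \(\theta_{1,a},\dots,\theta_{s,a}\) have congestion at most \(k+2\).
\end{claim}
\begin{proof}
  Fix an internal node \(v\).
  Suppose that \(v\) lies on the path from \(\theta=\theta_{i,a}(x)\) to \(x\), and that \(\theta\) is neither \(v\) nor the root above \(v\).
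  Then \(\zeta=\zeta_{i,a}(x)\) exists and is an ancestor of \(v\), and \(v\) is inner.
  We show that there are at most \(k\) possibilities for \(\zeta\).

  For an inner ancestor \(z\) of \(v\), let \(N(v,z)\) be the product of the matrices \(N_{z'}\) along the path from \(v\) up to \(z\), excluding \(z\).
  By~\eqref{eq:monotone}, \(E(x,z)=E(x,v)N(v,z)\).
  Choose \(b\in[k]\) with \(E(x,v)_{i,b}=N(v,\zeta)_{b,a}=1\).
  Whenever \(N(v,z)_{b,a}=1\), we have \(E(x,z)_{i,a}=1\).
  So \(\zeta\) is the lowest inner ancestor \(z\) of \(v\) with \(N(v,z)_{b,a}=1\).
  This node depends only on \(v\), \(a\) and \(b\).
\end{proof}

Consider a query \((z_0,x)\) of \(Q\), and let \(z_0,\dots,z_n\) be the path from \(z_0\) to \(x\).
We have
\begin{equation}\label{eq:cases}
  M(x,z_1)=
  \begin{cases}
    I&\text{if \(n=1\),}\\
    M(x,x^-)&\text{if \(n=2\),}\\
    E(x,z_2)B_{z_2}&\text{if \(n\ge3\).}
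  \end{cases}
\end{equation}
One probe tells whether \(z_1\) is a leaf, and another gives the parity of the depth of \(z_0\).
For each of the two parities we use one more labeling.
It assigns \(B_z\) to every inner node \(z\) whose depth has this parity, and assigns \(M(x,x^-)\) to every leaf \(x\), with an extra bit to distinguish the two kinds of labels.
If \(n\ge2\), then the labeling for the parity of \(z_0\) answers with the label of \(z_2\).
These \(2s^2+4\) probes identify the case in~\eqref{eq:cases} and give everything needed, except for \(E(x,z_2)\) when \(n\ge 3\).

Let \(n\ge3\).
By~\eqref{eq:monotone}, \(E(x,z_2)_{i,a}=1\) if and only if \(\zeta_{i,a}(x)\) exists and has \(z_2\) as an ancestor.
This holds if and only if \(\theta_{i,a}(x)\) is not an ancestor of \(z_0\).
By Lemma~\ref{lem:pointers} and Claim~\ref{clm:congestion}, each of the \(k\) columns of \(E(x,z_2)\) is therefore given by \(k+2+s\lceil\log(k+2)\rceil\) probes.
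This proves~\eqref{eq:recursion}, and with it Lemma~\ref{lem:product}.

\subsection{From matrices to posets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a rooted tree-decomposition of the cover graph of \(P\) with bags of size at most \(s=t+1\).
For each element \(x\), attach a new leaf with bag \(\{x\}\) to a node whose bag contains \(x\), and identify \(x\) with this leaf.
Number the elements of each bag.
For a non-root node \(v\), let the \((i,j)\) entry of \(M_v\) be \(1\) if the \(i\)th element of \(Y_v\) and the \(j\)th element of the parent bag exist, and the former is at most the latter in \(P\).
All other entries are \(0\).

By transitivity, Observation~\ref{obs:separation} and induction along the path from \(x\) to \(u\), the first row of \(M(x,u)\) is the characteristic vector of \(U(x)\cap Y_u\).
The same construction for the reversed order of \(P\) gives \(D(x)\cap Y_u\).
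By Lemmas~\ref{lem:product} and~\ref{lem:orders}, there are \(O(s^3\log s)\) linear orders that determine the characteristic vectors of \(U(x)\cap Y_{x\wedge y}\) and \(D(y)\cap Y_{x\wedge y}\).
By Observation~\ref{obs:separation}, these two sets intersect if and only if \(x\le y\) in \(P\).
\end{proof}

\section{The lower bound}\label{sec:lower}

Fix \(m\ge2\), and let \(\Lambda\) be the family of all subsets of \([m]\).
For \(a,\lambda\in\Lambda\) define
\[
  h_\vee(a,\lambda)=\ind{a\cap\lambda\ne\emptyset}
  \qquad\text{and}\qquad
  h_\oplus(a,\lambda)=|a\cap\lambda| \bmod 2.
\]
The \(2^m\) functions \(1-h_\vee(a,\cdot)\) are linearly independent over the reals, as they are distinct multilinear monomials in the variables \(\ind{b\notin\lambda}\).
So are the \(2^m\) characters \(1-2h_\oplus(a,\cdot)\).
We treat both cases together, so let \(h\in\{h_\vee,h_\oplus\}\).

\begin{observation}\label{obs:independent}
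  If a real vector space of functions on \(\Lambda\) contains the constants and has dimension \(d\), then it contains \(h(a,\cdot)\) for at most \(d\) sets \(a\in\Lambda\).
\end{observation}

A \emph{letter} is a pair \((i,\lambda)\in[m]\times\Lambda\), and \(i\) is its \emph{scale}.
A \emph{word} is a finite sequence of letters.
If \(p\) is a prefix of \(w\), and the first letter of scale \(i\) that follows \(p\) in \(w\) exists and equals \((i,\lambda)\), then we say that \((p,i)\) \emph{reads} \(\lambda\) in \(w\).

The infinite poset \(P_h\) has elements \(x(w,a)\) and \(y(p,i)\), for all words \(w\) and \(p\), all \(a\in\Lambda\) and all \(i\in[m]\).
Its only strict comparabilities are
\[
  x(w,a)<y(p,i)\quad\text{when \((p,i)\) reads some \(\lambda\) in \(w\) with \(h(a,\lambda)=1\).}
\]
Let \(P_h^N\) be the finite subposet obtained by using only words of length at most \(N\).

\begin{lemma}\label{lem:lower}
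  For all sufficiently large \(N\), the Boolean dimension of \(P_h^N\) is at least
  \[
    \frac{m(m-\log m)}{2\log^2(m+1)}.
  \]
\end{lemma}

Suppose that every \(P_h^N\) has a Boolean realizer with \(k\) orders.
By K\H{o}nig's infinity lemma, \(P_h\) has a Boolean realizer \(L_1,\dots,L_k\).
We fix this realizer and bound \(k\) from below.
We write \(<_\ell\) for the order \(L_\ell\).

\subsection{Making the orders canonical}

For \(i\in[m+1]\), let \(W_i\) be the set of words in which all letters have scale at least \(i\).
Thus \(W_1\) contains all words, and \(W_{m+1}\) contains only the empty word.
A set \(S\subseteq W_i\) is \emph{dense after} \(u\in W_i\) if every extension of \(u\) in \(W_i\) is a prefix of a word in \(S\).
It is \emph{somewhere dense} in \(W_i\) if this holds for some \(u\).

If \(S\) is dense after \(u\) and is colored with finitely many colors, then some color class is dense after some extension of \(u\).
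Otherwise we could extend \(u\) once for each color and reach a word that is a prefix of no word in \(S\).

The next claim is stated in the generality required by its induction.

\begin{claim}\label{clm:canonical}
  Let \(i\in[m+1]\), let \(p\) be a word, let \(C\) be a finite set, and let \(S\) be somewhere dense in \(W_i\).
  Let \(\xi\) map \(S\times C\) to the elements of \(P_h\) of the form \(x(\cdot,\cdot)\).
  Then there are words \(u_i,\dots,u_m\in W_i\), a word \(w(\bl)\in S\) for each \(\bl=(\lambda_i,\dots,\lambda_m)\in\Lambda^{m-i+1}\), and functions \(f_{\ell,j}\colon\Lambda\to\{0,1\}\), such that the following holds for all \(j\in\{i,\dots,m\}\):
  \begin{enumerate}
    \item\label{itm:reads} \((u_j,j)\) reads \(\lambda_j\) in \(w(\bl)\), for every \(\bl\);
    \item\label{itm:canonical} for all fixed \(\ell\in[k]\), \(c\in C\) and \(\lambda_i,\dots,\lambda_{j-1}\), the function
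    \[
      (\lambda_j,\dots,\lambda_m)\mapsto\ind{\xi(w(\bl),c)<_\ell y(pu_j,j)}
    \]
    is either constant or equal to \(f_{\ell,j}(\lambda_j)\).
  \end{enumerate}
\end{claim}
\begin{proof}
  We use downward induction on \(i\).
  For \(i=m+1\) there is nothing to prove, so let \(i\le m\).
  A \emph{position} is a pair \((u,X)\), where \(u\in W_i\) and \(X\subseteq S\) is dense after \(u\).
  Write \(y_u=y(pu,i)\), and color each \(w\in X\) with the vector
  \[
    \chi_u(w)=\bigl(\ind{\xi(w,c)<_\ell y_u}\bigr)_{(\ell,c)\in[k]\times C}.
  \]

  We associate some data with each position \((u,X)\).
  For \(v\in W_{i+1}\) and \(\lambda\in\Lambda\), the set \(X\) is dense after \(uv(i,\lambda)\).
  So we can choose a position \((u_{v,\lambda},X_{v,\lambda})\) such that \(X_{v,\lambda}\subseteq X\), all words of \(X_{v,\lambda}\) start with \(uv(i,\lambda)\), and \(\chi_u\) takes a single value \(g_v(\lambda)\) on \(X_{v,\lambda}\).
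  There are finitely many possibilities for the function \(g_v\).
  Hence there are a function \(g\) and a set \(V\), somewhere dense in \(W_{i+1}\), such that \(g_v=g\) for all \(v\in V\).
  Fix \(v_0\in V\).
  The \emph{children} of \((u,X)\) are the positions \((u_{v_0,\lambda},X_{v_0,\lambda})\) for \(\lambda\in\Lambda\).
  The \emph{type} of \((u,X)\) is the set of all \((\ell,c)\) for which \(\lambda\mapsto g(\lambda)_{\ell,c}\) is not constant.

  Starting from any position and repeatedly passing to children, we obtain an infinite tree of positions with finitely many types.
  Choose a position \((u,X)\) in it for which the set of types occurring in its subtree is minimal under inclusion.
  From now on, \(g\), \(V\), \(v_0\) and \(X_{v,\lambda}\) refer to this position.
  By minimality, for each \(\lambda\) the subtree of the corresponding child contains a position \((u^\lambda,X^\lambda)\) of the same type as \((u,X)\).
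  Note that \(X^\lambda\subseteq X_{v_0,\lambda}\).
  Define
  \[
    f_{\ell,i}(\lambda)=\ind{y_{u^\lambda}<_\ell y_u}.
  \]

  Suppose that \((\ell,c)\) belongs to the type of \((u,X)\), and let \(\lambda\in\Lambda\).
  Then \((\ell,c)\) also belongs to the type of \((u^\lambda,X^\lambda)\).
  So there are \(w',w''\in X^\lambda\) with
  \[
    \xi(w',c)<_\ell y_{u^\lambda}<_\ell\xi(w'',c).
  \]
  Both \(\xi(w',c)\) and \(\xi(w'',c)\) lie on the side of \(y_u\) indicated by \(g(\lambda)_{\ell,c}\).
  Hence so does \(y_{u^\lambda}\), which means that \(g(\lambda)_{\ell,c}=f_{\ell,i}(\lambda)\).
  We conclude that for every \((\ell,c)\), the function \(\lambda\mapsto g(\lambda)_{\ell,c}\) is constant or equal to \(f_{\ell,i}\).

  Pick a word \(w_{v,\lambda}\in X_{v,\lambda}\) for all \(v\in V\) and \(\lambda\in\Lambda\).
  Apply the induction hypothesis to \(i+1\), the word \(pu\), the finite set \(C\times\Lambda\), the somewhere dense set \(V\), and the map \((v,(c,\lambda))\mapsto\xi(w_{v,\lambda},c)\).
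  We obtain words \(u_j'\) and functions \(f_{\ell,j}\) for \(j>i\), and words \(v(\lambda_{i+1},\dots,\lambda_m)\in V\).
  Put
  \[
    u_i=u,\qquad u_j=uu_j'\ \text{ for }j>i,\qquad
    w(\bl)=w_{v(\lambda_{i+1},\dots,\lambda_m),\lambda_i}.
  \]
  The word \(w(\bl)\) starts with \(uv(i,\lambda_i)\), where \(v=v(\lambda_{i+1},\dots,\lambda_m)\) has no letter of scale \(i\).
  Moreover, \(\chi_u(w(\bl))=g(\lambda_i)\).
  This gives both items for \(j=i\).
  For \(j>i\) they follow from the induction hypothesis.
\end{proof}

Apply Claim~\ref{clm:canonical} with \(i=1\), the empty word \(p\), \(C=\Lambda\), \(S=W_1\) and \(\xi(w,a)=x(w,a)\).
Abbreviate \(y_j=y(u_j,j)\) and \(x_{a,\bl}=x(w(\bl),a)\).
The elements \(y_1,\dots,y_m\) are distinct, and by item~(\ref{itm:reads}),
\begin{equation}\label{eq:relation}
  x_{a,\bl}<y_j\text{ in }P_h\quad\text{if and only if}\quad h(a,\lambda_j)=1.
\end{equation}

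\subsection{Wearing out the orders}

Fix \(a\in\Lambda\).
We choose \(\lambda_1,\dots,\lambda_m\) in \(m\) steps.
By item~(\ref{itm:canonical}), the choices of \(\lambda_1,\dots,\lambda_{i}\) fix the sides of \(y_1,\dots,y_{i}\) on which \(x_{a,\bl}\) lies, in every order.
At the start of step \(i\), let \(J_\ell\) be the set of all \(j\ge i\) such that, in \(L_\ell\), the elements \(y_j\) and \(x_{a,\bl}\) lie on the same side of each of \(y_1,\dots,y_{i-1}\).
Initially \(J_\ell=[m]\), and the set \(J_\ell\) can only shrink.

Call \(\ell\) \emph{active} at step \(i\) if the side of \(y_i\) on which \(x_{a,\bl}\) lies in \(L_\ell\) depends on the choice of \(\lambda_i\).
In this case the side is given by \(f_{\ell,i}(\lambda_i)\).
Also \(i\in J_\ell\), since \(y_i\) lies between two of the still possible elements \(x_{a,\bl}\).
The elements \(y_j\) with \(j\in J_\ell\setminus\{i\}\) are split between the two sides of \(y_i\).
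Designate a side with at most half of them as the \emph{small} side.
A choice of \(\lambda_i\) \emph{wears} an active index \(\ell\) if it puts \(x_{a,\bl}\) on the small side in \(L_\ell\).

At every step, choose \(\lambda_i\) that wears as many indices as possible.
Each time \(\ell\) is worn, the positive integer \(|J_\ell|+1\) is at least halved.
So each index is worn at most \(\log(m+1)\) times.
It follows that there is a step \(i=i(a)\) at which every choice of \(\lambda_i\) wears at most
\[
  q=\left\lfloor\frac{k\log(m+1)}{m}\right\rfloor
\]
indices.
For \(i\in[m]\), let \(\mathcal V_i\) be the real span of all products of at most \(q\) of the functions \(f_{1,i},\dots,f_{k,i}\), including the empty product.
This space does not depend on \(a\), and its dimension is at most \((k+1)^q\).

\begin{claim}\label{clm:span}
  \(h(a,\cdot)\in\mathcal V_{i(a)}\).
\end{claim}
\begin{proof}
  Consider step \(i=i(a)\).
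  For an active index \(\ell\), let \(e_\ell(\lambda)\) indicate whether the choice \(\lambda_i=\lambda\) wears \(\ell\).
  Then \(e_\ell\) equals \(f_{\ell,i}\) or \(1-f_{\ell,i}\).
  The vector \((e_\ell(\lambda))_\ell\) determines the pattern of \((x_{a,\bl},y_i)\).
  By~\eqref{eq:relation}, it determines \(h(a,\lambda)\).
  This vector has at most \(q\) ones, for every \(\lambda\).
  By M\"obius inversion, every real function on the zero-one vectors with at most \(q\) ones agrees there with a polynomial of degree at most \(q\).
  Hence \(h(a,\cdot)\) is a polynomial of degree at most \(q\) in the functions \(e_\ell\).
\end{proof}

By Claim~\ref{clm:span} and Observation~\ref{obs:independent}, we have \(2^m\le m(k+1)^q\).
Taking logarithms gives
\[
  k\log(k+1)\ge\frac{m(m-\log m)}{\log(m+1)}.
\]
Either \(k\ge m^2\) or \(\log(k+1)\le2\log(m+1)\), and in both cases \(k\) is at least the bound in Lemma~\ref{lem:lower}.
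Since the Boolean dimension of \(P_h^N\) is non-decreasing in \(N\), the lemma follows.

\subsection{The cover graph}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We construct an acyclic digraph.
Its vertices are the elements of \(P_{h_\vee}^N\) and new vertices \(o(p,b)\), for all words \(p\) of length at most \(N\) and all \(b\in[m]\).
There is an arc from \(x(p,a)\) to \(o(p,b)\) for each \(b\in a\).
For every word \(p'=p(i,\lambda)\) of length at most \(N\), there are also the arcs
\begin{align*}
  o(p',b)&\to o(p,b)&&\text{for \(b\in[m]\),}\\
  o(p',b)&\to y(p,i)&&\text{for \(b\in\lambda\),}\\
  y(p',j)&\to y(p,j)&&\text{for \(j\in[m]\setminus\{i\}\).}
\end{align*}
Let \(P\) be the reachability order of this digraph.
A directed path from \(x(w,a)\) to \(y(p,i)\) first follows vertices \(o(\cdot,b)\) for some \(b\in a\).
It switches to the vertices \(y(\cdot,i)\) at a letter \((i,\lambda)\) with \(b\in\lambda\), and afterwards it passes only letters of other scales.
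Thus such a path exists exactly when \((p,i)\) reads in \(w\) a set that meets \(a\).
So \(P\) and \(P_{h_\vee}^N\) agree on all pairs \((x(w,a),y(p,i))\).

These are the only pairs whose comparability was used in the proof of Lemma~\ref{lem:lower}, as it entered only through~\eqref{eq:relation}.
That proof therefore applies to any orders that determine the comparability of these pairs.
Hence \(P\) has Boolean dimension \(\Omega(m^2/\log^2m)\) when \(N\) is large.

Let \(B(p)\) consist of the \(2m\) vertices \(o(p,\cdot)\) and \(y(p,\cdot)\).
In the prefix tree of words, give the empty word \(\varepsilon\) the bag \(B(\varepsilon)\), and give a word \(p'\) with parent \(p\) the bag \(B(p)\cup B(p')\).
For each \(x(p,a)\), attach to \(p\) a leaf with the bag \(B(p)\cup\{x(p,a)\}\).
This is a tree-decomposition of width at most \(4m-1\) of the underlying graph, which contains the cover graph of \(P\).
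For \(t\ge7\) take \(m=\lfloor(t+1)/4\rfloor\).
Smaller values of \(t\) are absorbed by the constant.
\end{proof}

\section{Rank-width and pathwidth}\label{sec:other}

\subsection{Rank-width}

For a set \(X\) of elements of \(P\), let \(V(X)\) be the space of functions \(X\to\F\) spanned by the characteristic functions of \(U(z)\cap X\) and \(D(z)\cap X\) for all \(z\notin X\).
We say that \(P\) has \emph{rank-width} at most \(r\) if its elements are the leaves of a rooted binary tree such that \(\dim V(X_v)\le r\) for every node \(v\), where \(X_v\) is the set of leaves below \(v\).
Up to a constant factor, this is the directed version~\cite{kante-rao} of the parameter of Oum and Seymour~\cite{oum-seymour}, applied to the order relation.
In a cliquewidth expression with \(q\) labels, each set \(X_v\) splits into at most \(q\) classes that are indistinguishable from outside.
So rank-width is at most cliquewidth.

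The upper bound below borrows the elder rule from persistent homology~\cite{persistence}: when vectors become dependent, the youngest one is discarded.

\begin{proof}[Proof of Theorem~\ref{thm:rank-width}]
For an internal node \(u\), let \(\mathcal U_u\) be the space of functions \(X_u\to\F\) whose restriction to \(X_v\) lies in \(V(X_v)\) for both children \(v\) of \(u\).
Its dimension is at most \(d=2r\).
If \(v\) is an internal child of \(u\), then \(V(X_v)\subseteq\mathcal U_v\), so restriction maps \(\mathcal U_u\) into \(\mathcal U_v\).

From the top down, we choose a basis of each \(\mathcal U_u\).
The basis is linearly ordered by seniority, and its members occupy distinct \emph{slots} from \([d]\).
At the root the choice is arbitrary.
For an internal child \(v\) of \(u\), restrict the basis of \(\mathcal U_u\) to \(X_v\) and scan it from the most senior member on.
Discard a function if it is a sum of functions kept so far, and otherwise keep it in its slot.
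Then complete the kept functions to a basis of \(\mathcal U_v\) with new functions, which occupy free slots and are junior to all kept ones.
For a query \((u,x)\), let \(\alpha_j(u,x)\) be the value at \(x\) of the function in slot \(j\) at \(u\), or \(0\) if this slot is empty.

For each slot \(j\) we define a labeling with \(d+1\) bits.
Let \(v\) be a non-root node.
If slot \(j\) is empty at its parent, label \(v\) with the constant \(0\).
Otherwise, let \(f\) be the function in that slot at the parent.
If \(v\) is a leaf, label it with the constant \(f(v)\).
If \(v\) is internal and \(f\) is discarded at \(v\), label \(v\) with the set of slots of the more senior functions that sum to \(f\) on \(X_v\).
If \(f\) is kept, leave \(v\) unlabeled.

The answer to \((u,x)\) either gives \(\alpha_j(u,x)\) directly, or gives a set \(J\) of slots.
In the latter case, the functions involved are senior to \(f\), so they already occupied the same slots at \(u\).
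Hence \(\alpha_j(u,x)=\sum_{j'\in J}\alpha_{j'}(u,x)\).
By induction on seniority, the \(d\) equations given by the answers have a unique solution.
So the vector \(\alpha(u,x)\) has cost at most \(d(d+1)\).

Consider the matrix indexed by \(X_u\times X_u\) whose \((x,y)\) entry is \(\ind{x<y}\) if \(x\) and \(y\) lie below different children of \(u\), and is \(0\) otherwise.
All its rows and columns belong to \(\mathcal U_u\).
Hence there is a \(d\times d\) matrix \(K_u\) over \(\F\) such that
\[
  \ind{x<y}=\alpha(u,x)^{\mathsf T}K_u\,\alpha(u,y)
  \qquad\text{whenever }u=x\wedge y.
\]
The matrix \(K_u\) has cost at most \(d^2\) by Observation~\ref{obs:basic}.
By Lemma~\ref{lem:orders}, the Boolean dimension of \(P\) is at most \(2(2d^2+d)+1=16r^2+4r+1\).

For the lower bound, by Lemma~\ref{lem:lower} it suffices to show that \(P_{h_\oplus}^N\) has rank-width at most \(3m\).
Take the prefix tree of words, attach the elements \(x(p,\cdot)\) and \(y(p,\cdot)\) to \(p\) as leaves, and replace each node together with its children by a binary tree.
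Every set \(X=X_v\) is then a union of some of the leaves and child subtrees at one word \(p\).

If \(x(w,a)\notin X\), then the part of its upset in \(X\) is contained in \(\{y(p,1),\dots,y(p,m)\}\).
These elements contribute at most \(m\) to \(\dim V(X)\).
If \(y(p',i)\notin X\), then its downset misses \(X\) unless \(p'\) is a prefix of \(p\).
If \((p',i)\) reads some \(\lambda\) in \(p\), then the characteristic function of this downset on \(X\) is the sum, over \(b\in\lambda\), of the characteristic functions of the sets \(\{x(w,a)\in X:b\in a\}\).
Otherwise, it is the characteristic function of \(\{z\in X:z<y(p,i)\}\).
These cases contribute at most \(2m\) in total.
\end{proof}

\subsection{Pathwidth}

\begin{proof}[Proof of Theorem~\ref{thm:pathwidth}]
For the lower bound, consider the \(2^{t^2}\) posets on \(\{a_1,\dots,a_t,b_1,\dots,b_t\}\) in which all strict comparabilities have the form \(a_i<b_j\).
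The cover graph of their disjoint union has pathwidth at most \(t\).
Given a Boolean realizer of the union with \(k\) orders, distinct posets must receive distinct \(k\)-tuples of orders.
So \(2^{t^2}\le((2t)!)^k\), and \(k\ge t/(2\log(2t))\).

For the upper bound, let \(Y_1,\dots,Y_n\) be the bags of a path-decomposition, each of size at most \(s=t+1\).
After repeating bags, we can assign distinct indices \(i(x)\) to the elements so that \(x\in Y_{i(x)}\).
Our first linear order sorts the elements by \(i(x)\).
By symmetry, it is enough to find \(O(s\log s)\) further orders that determine whether \(x<y\) for the pairs with \(i(x)<i(y)\).
We consider only such pairs below.

Form the digraph with vertices \((z,j)\) for \(z\in Y_j\), and with an arc from \((z,j)\) to \((z',j+1)\) whenever \(z\le z'\) in \(P\).
By Observation~\ref{obs:separation}, \(x<y\) if and only if it has a directed path \(R\) from \((x,i(x))\) to \((y,i(y))\).
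Partition the vertices into \emph{strands} by repeatedly removing a longest directed path.
The \emph{span} of a strand is the interval of indices that it visits.
If \(R\) exists, then the first removed strand that meets \(R\) has both \(i(x)\) and \(i(y)\) in its span.
Otherwise, replacing an initial or a final part of this strand with a part of \(R\) would give a longer path.

Each index lies in at most \(s\) spans.
Color the strands with \(s\) colors so that strands of one color have disjoint spans, and fix a color.
For an element \(x\), let \(Q(x)\) be the strand of this color whose span contains \(i(x)\).
Let \(f(x)\) be the least \(j\ge i(x)\) such that \(Q(x)\) has a vertex \((z,j)\) with \(x\le z\).
Let \(g(x)\) be the greatest \(j\le i(x)\) such that \(Q(x)\) has a vertex \((z,j)\) with \(z\le x\).
When one of these values does not exist, call it \emph{void} and set it to \(i(x)\).
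We have shown that \(x<y\) if and only if, for some color, \(Q(x)=Q(y)\), neither \(f(x)\) nor \(g(y)\) is void, and \(f(x)\le g(y)\).

Observation~\ref{obs:partition} handles the first condition.
For the others we use the following consequence of Lemma~\ref{lem:orders} applied to a star: if each element carries \(b\) bits, then \(2b+1\) orders determine the bits of \(x\) and of \(y\).
This handles the second condition.
It remains to determine whether \(f(x)\le g(y)\) with \(O(\log s)\) orders.

Suppose that \(i(x)\le j\le f(x)\) and \(f(x)\) is not void.
By Observation~\ref{obs:separation}, there is \(z\in Y_j\) with \(z \ge x\) such that \(f(x)\) is the first index from \(j\) on at which the element of \(Q(x)\) is at least \(z\).
So for each \(j\), the intervals \([i(x),f(x)]\) containing \(j\) have at most \(s+1\) distinct right ends, void values included.
Merge the intervals that have the same right end, and color the merged intervals with \(s+1\) colors so that intersecting ones get distinct colors.
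Among the elements whose intervals receive the same color, \(f\) is non-decreasing in \(i(x)\).
Do the same for \(g\).
We obtain at most \((s+1)^2\) classes of elements, on each of which both \(f\) and \(g\) are non-decreasing.

Scan each class by increasing index, and split it into consecutive \emph{groups}.
A group with first element \(x_0\) ends just before the first later element \(y\) with \(f(x_0)\le g(y)\).
By monotonicity, for \(x\) and \(y\) in one class, the inequality \(f(x)\le g(y)\) fails if they are in the same group, and holds if there is another group between theirs.
Give each element a string of \(O(\log s)\) bits that encodes its class and the parity of the number of its group.
If \(x\) and \(y\) have equal strings, then \(f(x)\le g(y)\) if and only if they lie in different groups, and Observation~\ref{obs:partition} applies.

Finally, for every bit position and each \(\beta\in\{0,1\}\), sort the elements using the key \(f(z)\) if \(z\) has \(\beta\) at this position, and the key \(g(z)+\frac12\) otherwise.
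Break ties arbitrarily.
If the strings of \(x\) and \(y\) differ, then they identify one of these orders in which \(x\) has the key \(f(x)\) and \(y\) has the key \(g(y)+\frac12\).
In that order, \(x\) precedes \(y\) if and only if \(f(x)\le g(y)\).
We have used \(O(\log s)\) orders for each of the \(s\) colors, which completes the proof.
\end{proof}

\end{document}
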